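# Inverse semigroups and C*-algebras of subshifts without condition (I)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Starling associated an inverse semigroup $\mathcal S_X$ to a one-sided subshift $X$ over a finite alphabet, and identified its tight C\*-algebra with the Carlsen–Matsumoto algebra $\mathcal O_X$ under condition (I). We determine the relationship between these algebras for every subshift over every alphabet. They are isomorphic, or even Morita equivalent, exactly when no idempotent of $\mathcal S_X$ is supported on a single periodic point. In general the tight algebra is the quotient of $\mathcal O_X$ by an explicit maximal projectionless ideal. Over finite alphabets we prove that $\mathcal S_X$ nevertheless always determines $\mathcal O_X$, although its tight algebra does not. As a consequence, continuous orbit equivalence implies both isomorphism of Carlsen–Matsumoto algebras and flow equivalence, for all subshifts over finite alphabets.

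## 1 Introduction

In an inverse semigroup of partial bijections, two words in the generators are equal as soon as they move points in the same way. A universal C\*-algebra generated by partial isometries can still tell such words apart. For the one-point subshift $X=\{aaa\cdots\}$, prefixing the letter $a$ is the identity map and generates the algebra $\mathbb C$. The corresponding generator of the Carlsen–Matsumoto algebra $\mathcal O_X$ of [Ca08] is a unitary which generates $C(\mathbb T)$.

Starling [St16] studied the inverse semigroup $\mathcal S_X$ generated by the maps $x\mapsto ax$ on a subshift over a finite alphabet. His main theorem, in its corrected form, says that $\mathcal O_X\cong C^*_{\rm tight}(\mathcal S_X)$ if $X$ satisfies Matsumoto's condition (I). He later proved in [St22] that, with or without (I), the tight algebra is the algebra of translation operators on $\ell^2(X)$. The groupoid of $\mathcal O_X$ is effective exactly when no periodic point is isolated in past equivalence [DE17, BC20]; see [BCGW, Section 6] for infinite alphabets. Together these results decide, for finite alphabets, when the *canonical* map between the two algebras is injective. A different inverse semigroup model is developed in [ES19].

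We ask when any isomorphism exists, and what remains of the theorem when none does. Call a periodic orbit an *atomic cycle* if the identity map on one of its points belongs to $\mathcal S_X$. For an arbitrary alphabet, Theorem 4.6 gives an exact sequence
$$0\longrightarrow\bigoplus_{O}C_0(\mathbb R)\otimes\mathcal K(\ell^2(O))\longrightarrow\mathcal O_X\longrightarrow C^*_{\rm tight}(\mathcal S_X)\longrightarrow0$$
with one summand for each atomic cycle. If there is such a cycle, the two algebras do not even have homeomorphic primitive ideal spaces. Their $K_0$-groups always agree, but the sequence need not split.

We then prove a replacement for Starling's theorem which has no dynamical hypothesis. For all subshifts over finite alphabets,
$$\mathcal S_X\cong\mathcal S_Y\ \Longrightarrow\ \mathcal O_X\cong\mathcal O_Y\ \Longrightarrow\ C^*_{\rm tight}(\mathcal S_X)\cong C^*_{\rm tight}(\mathcal S_Y),$$
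$$\big(\mathcal O_X,C(X)\big)\cong\big(\mathcal O_Y,C(Y)\big)\iff\big(C^*_{\rm tight}(\mathcal S_X),C(X)\big)\cong\big(C^*_{\rm tight}(\mathcal S_Y),C(Y)\big).$$
See Theorems 4.9 and 4.10 and Corollary 4.11. Examples show that the equivalence fails without $C(X)$, and that the first implication fails for infinite alphabets.

The main step is to lift an orbit equivalence to the stabilizers of periodic points. Earlier work on the pair $(\mathcal O_X,C(X))$ assumes either that the groupoid is effective [Ma10] or that the orbit equivalence preserves stabilizers [BC20]. We show that preservation of stabilizers can always be arranged. In particular, continuous orbit equivalences preserve eventually periodic points, which answers the question in [CEOR, Remark 3.1]. We also find that continuous orbit equivalence always implies flow equivalence (Theorem 5.3). This was proved for irreducible shifts of finite type in [MM14], for all shifts of finite type in [CEOR], and for sofic shifts with effective groupoid in [BC20].

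Two of our tools are borrowed. The idea of correcting a cocycle at isolated periodic points comes from the theory for graphs [AER18, CW18, CEOR]. Ideals like the kernel above are familiar from cycles without exits and from the general ideal theory in [Ka21, BCS]; we treat them directly, so as to allow any alphabet.

Section 2 fixes notation. Section 3 concerns $\mathcal S_X$ and orbit equivalences, Section 4 contains the results on C\*-algebras, and Section 5 gives the application to flow equivalence.

## 2 Preliminaries and notation

We write $\mathrm{Id}_A$ for the identity map of a set $A$ and $1_A$ for its indicator function. Bounded functions on $X$ act on $\ell^2(X)$ by multiplication, and $\mathcal K$ denotes the compact operators. Ideals are closed and two-sided. An ideal is *projectionless* if it contains no nonzero projection.

### 2.1 Inverse semigroups

Our inverse semigroups have an identity and a zero, and representations preserve both. The partial bijections of a set $X$ form the inverse semigroup $\mathcal I(X)$.

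For finite sets $M,N$ of idempotents of $S$, let $E^{M,N}$ be the set of idempotents which lie below all members of $M$ and are orthogonal to all members of $N$. A finite set $Z\subset E^{M,N}$ is a *cover* if every nonzero element of $E^{M,N}$ has nonzero product with a member of $Z$. A representation $\pi$ is *tight* if
$$\bigvee_{z\in Z}\pi(z)=\prod_{e\in M}\pi(e)\prod_{f\in N}(1-\pi(f))$$
for all such covers. We denote the universal tight representation [Ex08] by $\pi_t:S\to C^*_{\rm tight}(S)$.

### 2.2 Subshifts

Let $\mathfrak a$ be a discrete set, not necessarily finite. A *subshift* is a nonempty closed set $X\subset\mathfrak a^{\mathbb N}$ with $\sigma(X)\subset X$, where $\sigma$ deletes the first letter. We discard letters which do not occur in $X$. The empty word is $\epsilon$. For words $\mu,\nu$ put
$$C(\mu,\nu)=\{\nu x\in X:\mu x\in X\},\qquad C(\nu)=C(\epsilon,\nu).$$
These sets are closed, and the *cylinders* $C(\nu)$ form a basis of clopen sets.

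Points $x,y$ lie in the same *orbit* if $\sigma^mx=\sigma^ny$ for some $m,n\ge0$. The forward orbit of a periodic point is a *cycle*. An orbit contains at most one cycle. If it contains one, its points $x$ are *eventually periodic*, and $\mathrm{lp}(x)$ is the length of the cycle. Otherwise its points are *aperiodic*.

We use the groupoid
$$G_X=\{(x,m-n,y):\sigma^mx=\sigma^ny\},\qquad (x,i,y)(y,j,z)=(x,i+j,z),$$
without any topology. It is generated by the elements $e_x=(x,1,\sigma x)$. Its isotropy group at $x$ is trivial if $x$ is aperiodic. Otherwise it is infinite cyclic, with generator $(x,\mathrm{lp}(x),x)$. For a function $d$ on $X$ we write $d^{(n)}=\sum_{i=0}^{n-1}d\circ\sigma^i$.

Over finite alphabets, a homeomorphism $h:X\to Y$ is a *continuous orbit equivalence* if there are continuous $k,l:X\to\mathbb Z_{\geq0}$ with
$$\sigma^{k(x)}h(\sigma x)=\sigma^{l(x)}h(x)\qquad(x\in X),$$
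and there are such functions for $h^{-1}$ as well.

## 3 The inverse semigroup of a subshift

### 3.1 Constructible sets and atoms

For a word $\mu$, let $s_\mu:C(\mu,\epsilon)\to C(\mu)$ be the bijection $x\mapsto\mu x$. These maps and the empty map generate $\mathcal S_X\subset\mathcal I(X)$.

As in [DE17], if $g=\alpha\beta^{-1}$ is a reduced word in the free group on $\mathfrak a$, with $\alpha,\beta$ words in $\mathfrak a$, we put $s_g=s_\alpha s_\beta^*$. Its domain is $C(\alpha,\beta)$. For all other $g$ we put $s_g=0$. If $t$ is a letter or the inverse of a letter, then $s_ts_g$ is the restriction of $s_{tg}$ to the domain of $s_g$.

Call a set *basic* if it is empty or a finite intersection of sets $C(\mu,\nu)$. By induction, every element of $\mathcal S_X$ is the restriction of some $s_g$ to a basic set, and the idempotents are the identity maps of the basic sets.

The Boolean algebra generated by the basic sets is denoted $\mathcal U_X$, and its members are called *constructible*. A function is *simple* if it has finite range and constructible level sets. A point $x$ is an *atom* if $\{x\}$ is constructible, and a cycle is *atomic* if it consists of atoms. We let $P$ be the set of eventually periodic atoms.

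**Lemma 3.1.** *Let $X$ be a subshift.*

1. *Every constructible set is a union of basic sets.*
2. *An element of $\mathcal S_X$ maps constructible subsets of its domain to constructible sets.*
3. *A finite constructible set consists of atoms. If $x$ is an atom, then $\mathrm{Id}_{\{x\}}\in\mathcal S_X$, and every point in the orbit of $x$ is an atom.*
4. *Every nonempty constructible set contains an aperiodic point or a point of $P$.*

*Proof.* A constructible set is a finite union of sets $B\setminus(B_1\cup\dots\cup B_n)$ with $B,B_i$ basic. Since the $B_i$ are closed, each of these is a union of sets $B\cap C(\nu)$. This gives (1).

Statement (2) holds for a basic set $B$ because $s\,\mathrm{Id}_Bs^*$ is an idempotent. It extends to Boolean combinations because $s$ is injective. For (3), separate the points of a finite set by cylinders, and use (1) and (2).

For (4), let $B$ be a nonempty basic set without aperiodic points. It is completely metrizable, and is covered by the closed sets $\{x:\sigma^kx=\sigma^lx\}$ with $k<l$. By Baire's theorem, one of them contains a nonempty set $B\cap C(\nu)$, and we may take $|\nu|\geq l$. A solution of $\sigma^kx=\sigma^lx$ is determined by its first $l$ letters. So $B\cap C(\nu)$ is a single point, which lies in $P$. ∎

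**Lemma 3.2.** *If $g\ne g'$, then $s_g$ and $s_{g'}$ agree at no more than one point, and such a point is eventually periodic.*

*Proof.* We may assume that $g=\alpha\beta^{-1}$, $g'=\gamma\delta^{-1}$ and $\delta=\beta\eta$. Agreement at $\delta y$ means that $\alpha\eta y=\gamma y$. Since $g\neq g'$, the words $\alpha\eta$ and $\gamma$ differ. Hence one of them is the other followed by a nonempty word $\mu$, and $y=\mu y$. Thus the point is $\delta\mu^\infty$. ∎

**Remark 3.3.** If $x=\gamma^\infty$ is an atom, then
$$s_\gamma\,\mathrm{Id}_{\{x\}}=\mathrm{Id}_{\{x\}}.\tag{1}$$
By Lemma 3.2, atomic cycles are therefore exactly what allows a nonzero element of $\mathcal S_X$ to lie below two maps $s_g,s_{g'}$ with $g\ne g'$.

Over a finite alphabet, a periodic point is an atom if and only if it is isolated in past equivalence. Indeed, $l$-past equivalence classes are constructible. Conversely, if $\{\gamma^\infty\}=\bigcap_iC(\mu_i,\nu_i)$, write $\gamma^m=\nu_i\eta_i$ for a large $m$. Then $\gamma^\infty$ is the only point which can be preceded by $\gamma^m$ and by every $\mu_i\eta_i$.

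Having no atomic cycle is strictly weaker than (I). For example, a Sturmian shift has no cycles, but it has exactly one point with two preimages.

### 3.2 Orbit equivalences

For the rest of Section 3, alphabets are finite. Let $\mathcal B_X\subset\mathcal I(X)$ consist of the partial bijections which are finite unions of restrictions of elements of $\mathcal S_X$ to constructible sets. By Lemma 3.1 this is an inverse semigroup, whose idempotents are the maps $\mathrm{Id}_A$ with $A\in\mathcal U_X$.

**Definition 3.4.** A homeomorphism $h:X\to Y$ is a *constructible orbit equivalence* if $h\mathcal B_Xh^{-1}=\mathcal B_Y$. A *lag* for $h$ is a simple function $d:X\to\mathbb Z$ such that, for all sufficiently large constants $K$,
$$\sigma^Kh(\sigma x)=\sigma^{K+d(x)}h(x)\qquad(x\in X).\tag{2}$$

Such an $h$ carries $\mathcal U_X$ onto $\mathcal U_Y$, and hence atoms onto atoms.

**Lemma 3.5.** *Let $h:X\to Y$ be a homeomorphism.*

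1. *If $hs_a^*h^{-1}\in\mathcal B_Y$ and $h^{-1}s_b^*h\in\mathcal B_X$ for all letters $a,b$, then $h$ is a constructible orbit equivalence.*
2. *A continuous orbit equivalence is a constructible orbit equivalence, and has a continuous lag.*
3. *Every constructible orbit equivalence has a lag.*

*Proof.* In (1) we have $h\mathcal S_Xh^{-1}\subset\mathcal B_Y$. So $h$ sends basic sets, and hence constructible sets, to constructible sets. It follows that $h\mathcal B_Xh^{-1}\subset\mathcal B_Y$, and the other inclusion is symmetric.

For (2), partition $C(a)$ into clopen sets $B$ on which the prefix $\alpha$ of $h(\sigma x)$ of length $k(x)$ and the prefix $\beta$ of $h(x)$ of length $l(x)$ are constant. On the clopen set $h(B)$ we have $hs_a^*h^{-1}=s_\alpha s_\beta^*$. The same argument works for $h^{-1}$, so (1) applies. The function $l-k$ is a continuous lag.

For (3), partition each $C(a)$ into constructible sets $B$ such that $hs_a^*h^{-1}$ agrees with some $s_\alpha s_\beta^*$ on $h(B)$. Put $d=|\beta|-|\alpha|$ on $B$. ∎

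**Lemma 3.6.** *If $\mathcal S_X$ and $\mathcal S_Y$ are isomorphic semigroups, then $X$ and $Y$ are continuously orbit equivalent.*

*Proof.* Let $\Theta$ be an isomorphism. By [St16, Lemma 4.4], which does not use (I), the ultrafilters of idempotents of $\mathcal S_X$ are the sets $\{e:x\in\operatorname{dom}e\}$ with $x\in X$. So there is a bijection $h:X\to Y$ with $h(\operatorname{dom}e)=\operatorname{dom}\Theta(e)$ for all idempotents $e$.

The preimage of a cylinder under $h$ is basic, hence closed. It is also open, since the complement of a cylinder is a finite union of cylinders. Thus $h$ is a homeomorphism.

For $x\in\operatorname{dom}s$ we have $s(x)\in\operatorname{dom}e$ if and only if $x\in\operatorname{dom}(s^*es)$. This gives $\Theta(s)=hsh^{-1}$. Now $\Theta(s_a^*)$ is a restriction of some $s_\alpha s_\beta^*$, so we may take $k=|\alpha|$ and $l=|\beta|$ on $C(a)$. The same applies to $h^{-1}$. ∎

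**Remark 3.7.** The converse of Lemma 3.5(2) is false. Let $X$ be the closure of the set of points $0^nw$, $10^nw$ and $20^na^\infty$, where $n\geq0$ and $w\in\{a^\infty,b^\infty\}$. Define $h$ by
$$20^{n+1}a^\infty\mapsto20^na^\infty,\qquad 2a^\infty\mapsto1a^\infty,\qquad10^na^\infty\mapsto10^{n+1}a^\infty,$$
fixing all other points. This is a homeomorphism which belongs to $\mathcal B_X$. For large $n$, any lag equals $2$ at $10^na^\infty$ and $1$ at $10^nb^\infty$, so it is discontinuous at $10^\infty$.

### 3.3 Lifting orbit equivalences

**Lemma 3.8.** *Let $h:X\to Y$ be a constructible orbit equivalence. Then $x$ is eventually periodic if and only if $h(x)$ is.*

*Proof.* Make each subshift into a graph by joining every point $x$ to $\sigma x$. The graph has bounded degree and its components are the orbits. Each component is a tree, or a cycle with trees attached. The path metric is
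$$\rho(x,y)=\min\{k+l:\sigma^kx=\sigma^ly\},$$
so the sets $\{(x,y):\rho(x,y)\leq r\}$ are closed. Since $h$ and $h^{-1}$ have lags, both are $\kappa$-Lipschitz for $\rho$, for some integer $\kappa\geq1$.

*Step 1: if $z$ is periodic and not isolated, then $h(z)$ is eventually periodic.* Let $p=\mathrm{lp}(z)$, and take $z_i\to z$ with $z_i\neq z$. For large $i$ the points $h(z_i)$ and $h(\sigma^pz_i)$ are distinct. They are at distance at most $\kappa p$, and both converge to $h(z)$. Along a subsequence, $\sigma^kh(z_i)=\sigma^lh(\sigma^pz_i)$ with $k,l$ fixed. If $k=l$, the two points would eventually be equal. So $k\neq l$, and in the limit $\sigma^kh(z)=\sigma^lh(z)$.

By symmetry, it suffices to rule out an aperiodic $x$ for which $h(x)$ is eventually periodic. Suppose $x$ is such a point. Let $\Omega$ be the set of limit points of the sequence $(\sigma^nx)$, so that $\sigma(\Omega)=\Omega$.

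*Step 2: there is $R$ such that, for all $u\in\Omega$ and $r\geq0$, the point $h(u)$ is within distance $R$ of the forward orbit of $h(\sigma^ru)$.* Put $y_n=h(\sigma^nx)$. Let $D$ be $\kappa$ plus the distance from $y_0$ to the cycle in its orbit, and put $R=D+2\kappa^2D$.

Fix $n$ and $r$, and let $\Gamma$ be the forward orbit of $y_{n+r}$. Since $\Gamma$ contains the cycle, each component of its complement in the orbit is attached to $\Gamma$ at a single vertex. Suppose $\rho(y_n,\Gamma)>D$. Choose the indices $i<n<i'$ nearest to $n$ for which $y_i$ and $y_{i'}$ are within $D$ of $\Gamma$. They exist because $y_0$ and $y_{n+r}$ have this property.

Consecutive points of $y_i,\dots,y_{i'}$ are joined by paths of length at most $\kappa$, and these paths avoid $\Gamma$. So $y_i$ and $y_{i'}$ lie in the same component, and $\rho(y_i,y_{i'})\leq2D$. Hence
$$i'-i=\rho(\sigma^ix,\sigma^{i'}x)\leq2\kappa D.$$
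In all cases, then, $\rho(y_n,\Gamma)\leq R$.

Let $j$ be least with $\rho(y_n,\sigma^jy_{n+r})\leq R$. Then
$$j\leq\rho(y_{n+r},\sigma^jy_{n+r})+\mathrm{lp}(y_0)\leq\kappa r+R+\mathrm{lp}(y_0).$$
The set of $u$ such that $\rho(h(u),\sigma^jh(\sigma^ru))\leq R$ for some $j$ in this finite range is closed. It contains every $\sigma^nx$, so it contains $\Omega$.

*Step 3: the contradiction.* The map $\sigma$ is not injective on $\Omega$, by the usual Morse–Hedlund argument. Indeed, if it were, compactness would give $n$ such that the letters in positions $2,\dots,n+1$ of a point of $\Omega$ determine its first letter. Then $\Omega$ would have boundedly many words of each length, so every sufficiently long word of $\Omega$ would have a unique right extension. The words of $\Omega$ are those occurring infinitely often in $x$, so $x$ would be eventually periodic.

We can therefore choose sequences $(u_r)$ and $(u_r')$ in $\Omega$ with
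$$u_0=u_0'=z,\qquad u_1\neq u_1',\qquad\sigma u_{r+1}=u_r,\qquad\sigma u'_{r+1}=u'_r.$$
At most one of $u_1,u_1'$ is periodic, so one of the sequences has distinct terms. By Step 2, all $h(u_r)$ and $h(u'_r)$ lie within $R$ of the forward orbit of $h(z)$. That forward orbit must be infinite, so $h(z)$ is aperiodic. A periodic point of $\Omega$ is a limit of aperiodic points, and so is not isolated. Step 1 now shows that $z$ is aperiodic. Its orbit is a tree, and $\rho(u_r,u'_s)=r+s$.

Choose $j_r,j'_s$, with $j_0=j_0'=0$, such that $h(u_r)$ is within $R$ of $\sigma^{j_r}h(z)$ and $h(u_s')$ is within $R$ of $\sigma^{j_s'}h(z)$. Both sequences of integers tend to infinity, in steps of size at most $\kappa+2R$. So for each $r$ there is $s$ with $|j_r-j_s'|\leq\kappa+2R$. This gives $r+s\leq\kappa(\kappa+4R)$, which is false for large $r$. ∎

A lag $d$ for $h$ defines a homomorphism
$$\phi_d:G_X\to G_Y,\qquad\phi_d(x,m-n,y)=\big(h(x),\,d^{(m)}(x)-d^{(n)}(y),\,h(y)\big),$$
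where $\sigma^mx=\sigma^ny$. Since $h$ maps orbits bijectively onto orbits, $\phi_d$ is bijective exactly when it is bijective on one isotropy group in each orbit.

We may change $d$ at finitely many atoms $x$, provided that $(h(x),d(x),h(\sigma x))$ remains in $G_Y$. The result is again a lag, as one sees by increasing $K$ in (2). If these atoms are isolated points, continuity of $d$ is preserved.

**Lemma 3.9.** *Let $h$ be a constructible orbit equivalence, and let $d,d'$ be lags for $h,h^{-1}$.*

1. *The set $E(d,d')=\{x:\phi_{d'}\phi_d(e_x)\neq e_x\}$ is a finite set of eventually periodic atoms. They are isolated points if $d$ and $d'$ are continuous.*
2. *If $\phi_d$ is bijective, then $\phi_d^{-1}=\phi_{d''}$ for a lag $d''$ for $h^{-1}$, which is continuous if $d$ and $d'$ are.*

*Proof.* We have $\phi_{d'}\phi_d(e_x)=(x,c(x),\sigma x)$, where
$$c(x)=d'^{\,(K+d(x))}(h(x))-d'^{\,(K)}(h(\sigma x)).$$
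Composition with $\sigma$ or $h$ preserves simple functions. So $c$ is simple, and it is continuous if $d$ and $d'$ are.

Moreover $\phi_{d'}\phi_d(e_x)$ is a product of at most $L$ elements $e_u^{\pm1}$, with $L$ independent of $x$. Hence $c(x)=k-l$ for some $k,l\leq L$ with $\sigma^kx=\sigma^{l+1}x$. If $c(x)\neq1$, then $x$ is one of the finitely many solutions of these equations with $k\neq l+1$. Thus $E(d,d')$ is a finite constructible set of eventually periodic points, and it is open in the continuous case. This proves (1).

For (2), define $d''$ by $\phi_d^{-1}(e_y)=(h^{-1}(y),d''(y),h^{-1}(\sigma y))$. Then $d''=d'$ outside $E(d',d)$, and (1) applies to this set. ∎

**Proposition 3.10.** *If $h:X\to Y$ is a constructible orbit equivalence, then there are lags $d,d'$ for $h,h^{-1}$ such that $\phi_d$ and $\phi_{d'}$ are mutually inverse.*

*Proof.* Start with any lags $d,d'$. If an orbit $O$ misses $E(d,d')$ and $h(O)$ misses $E(d',d)$, then $\phi_d$ and $\phi_{d'}$ are mutually inverse over $O$ and $h(O)$.

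Finitely many orbits $O$ remain. For each of them, one of $O$ and $h(O)$ consists of eventually periodic atoms. By Lemma 3.8, both do. Choose $x$ on the cycle of $O$, and let $p=\mathrm{lp}(x)$. Then $d^{(p)}(x)$ is a multiple of $\mathrm{lp}(h(x))$. By adding a multiple of $\mathrm{lp}(h(x))$ to the single value $d(x)$, we arrange that
$$d^{(p)}(x)=\mathrm{lp}(h(x)).\tag{3}$$
After these changes $\phi_d$ is bijective, and Lemma 3.9(2) completes the proof. ∎

## 4 C*-algebras

Alphabets are again arbitrary unless we say otherwise.

### 4.1 The Carlsen–Matsumoto algebra $\mathcal O_X$

**Definition 4.1** (see [BCGW, Section 3]). The algebra $\mathcal O_X$ is the universal unital C\*-algebra generated by projections $p_A$ for $A\in\mathcal U_X$ and partial isometries $S_a$ for $a\in\mathfrak a$, such that $A\mapsto p_A$ is a unital Boolean homomorphism and
$$S_\nu S_\mu^*S_\mu S_\nu^*=p_{C(\mu,\nu)}$$
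for all words $\mu,\nu$ occurring in $X$. Here $S_\mu=S_{\mu_1}\cdots S_{\mu_{|\mu|}}$ and $S_\epsilon=1$.

This algebra is denoted $\widetilde{\mathcal O}_X$ in [BCGW], and is the algebra of [Ca08] when $\mathfrak a$ is finite. We use the gauge-invariant uniqueness theorem [BCGW, Section 3]: a \*-homomorphism on $\mathcal O_X$ is injective if it is nonzero on $p_A$ for every $A\neq\emptyset$, and intertwines the gauge action $S_a\mapsto zS_a$ with a strongly continuous circle action.

For a partial bijection $s$ of $X$, let $T_s$ be the partial isometry $\delta_x\mapsto\delta_{s(x)}$ on $\ell^2(X)$, and put $T_a=T_{s_a}$. Let $\mathcal M_X=C^*(T_s:s\in\mathcal S_X)$. By the uniqueness theorem we may identify $\mathcal O_X$ with a subalgebra of $C(\mathbb T,\mathcal M_X)$, where
$$S_a(z)=zT_a,\qquad p_A(z)=1_A.$$
The uniform closure $\mathcal D_X$ of the simple functions lies in both $\mathcal O_X$ and $\mathcal M_X$. The elements $S_\alpha S_\beta^*p_A$ with $\alpha\beta^{-1}$ reduced span a dense subspace of $\mathcal O_X$.

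For $b\in\mathcal O_X$ and an orbit $O$, let $b_O(z)$ be the restriction of $b(z)$ to the reducing subspace $\ell^2(O)$. Given $t:O\to\mathbb Z$, put $W_z\delta_x=z^{t(x)}\delta_x$. If $O$ is aperiodic, we can choose $t$ with $t(x)=t(\sigma x)+1$. Checking on generators gives
$$W_z^*b_O(z)W_z=b_O(1).\tag{4}$$

If $O$ has a cycle of length $n$, choose a base point $x_O=\gamma^\infty$ on it, with $|\gamma|=n$. Let $t(x)$ be the least $t\geq0$ with $\sigma^tx=x_O$. Then, on $\ell^2(O)$,
$$W_z^*(zT_a)W_z=T_a+(z^n-1)1_{\{x_O\}}T_a.\tag{5}$$
So there is a \*-homomorphism $\pi_O:\mathcal O_X\to C(\mathbb T,B(\ell^2(O)))$ such that
$$\pi_O(b)(z^n)=W_z^*b_O(z)W_z,\qquad\pi_O(b)(w)-b_O(1)\in\mathcal K(\ell^2(O)).\tag{6}$$

For an orbit $O\subset P$, put $p_O=p_{\{x_O\}}$ and $v_O=S_\gamma p_O$, and let $J_O$ be the ideal generated by $p_O$.

**Lemma 4.2.** *The ideals $J_O$ are mutually orthogonal, and $\pi_O$ restricts to an isomorphism $J_O\cong C(\mathbb T,\mathcal K(\ell^2(O)))$.*

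*Proof.* Elements of $J_O$ vanish on all other orbits. This gives orthogonality and injectivity. The image lies in $C(\mathbb T,\mathcal K(\ell^2(O)))$, because $\pi_O(p_O)$ does.

If $x=\mu x_O$ with $|\mu|=t(x)$, then $\pi_O(S_\mu p_O)$ is the constant matrix unit $\delta_{x_O}\mapsto\delta_x$. Also $\pi_O(v_O)(w)=w1_{\{x_O\}}$. These functions generate the whole algebra. ∎

We put
$$J=\bigoplus_{O\subset P}J_O,\qquad I=\{b\in J:b(1)=0\}\cong\bigoplus_{O\subset P}C_0(\mathbb T\setminus\{1\})\otimes\mathcal K(\ell^2(O)).$$
The ideal $I$ is projectionless, and is generated by the elements $v_O-p_O$.

**Lemma 4.3.** *Let $b\in\mathcal O_X$. Suppose that $b_O(1)=0$ whenever $O$ is aperiodic or $O\subset P$. Then $b\in I$.*

*Proof.* By (4), $b_O=0$ for aperiodic $O$. By (6), $b_O$ takes compact values for $O\subset P$. We claim that, for each $\varepsilon>0$, only finitely many $O\subset P$ have $\|b_O\|>2\varepsilon$.

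If the cycle of $O$ has length $n$, then $b_O$ vanishes at all $n$th roots of unity, by (6). Since $b$ is uniformly continuous, $\|b_O\|\leq\varepsilon$ once $n$ is large.

Next choose $b'$ within $\varepsilon$ of $b$, lying in the algebra generated by $\mathcal D_X$ and the $S_a$ with $a$ in a finite set $F$. Suppose that a point on the cycle of $O$ begins with a letter outside $F$. Using this point as base point in (5), we see that $b_O'(z)$ is unitarily equivalent to $b'_O(1)$. Hence $\|b_O\|\leq2\varepsilon$. There are only finitely many cycles of bounded length over $F$, so the claim follows.

Thus the restriction of $b$ to $\ell^2(P)$ is a continuous function with compact values. Consider
$$f(x)=\int_{\mathbb T}\langle(b^*b)(z)\delta_x,\delta_x\rangle\,dz,$$
where $dz$ is Haar measure. If $b^*b$ is replaced by a spanning element $S_\alpha S_\beta^*p_A$, the integral gives $1_A$ when $\alpha=\beta=\epsilon$, and $0$ otherwise. So $f\in\mathcal D_X$. It vanishes at aperiodic points, and $f|_P\in c_0(P)$.

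Suppose $f(x)>0$ for some $x\notin P$. Approximating $f$ by a simple function, we find a constructible set containing $x$ on which $f>f(x)/3$. This set contains no aperiodic point and only finitely many points of $P$. Removing those atoms leaves a set which contradicts Lemma 3.1(4).

Hence $b$ vanishes on $\ell^2(X\setminus P)$. It follows that $bp_E\to b$ as $E$ runs through the finite subsets of $P$. Each $p_E$ lies in $J$, so $b\in J$. Finally $b(1)=0$, so $b\in I$. ∎

### 4.2 The tight C*-algebra as a quotient of $\mathcal O_X$

For finite alphabets, the last assertion below is the theorem of [St22].

**Proposition 4.4.** *There is a surjection $q:\mathcal O_X\to C^*_{\rm tight}(\mathcal S_X)$ with $q(S_a)=\pi_t(s_a)$, and its kernel is $I$. The map $\pi_t(s)\mapsto T_s$ extends to an isomorphism $C^*_{\rm tight}(\mathcal S_X)\cong\mathcal M_X$.*

*Proof.* Identify idempotents with basic sets. Then $E^{M,N}$ consists of the basic subsets of $A=\bigcap M\setminus\bigcup N$. If $Z$ is a cover, Lemma 3.1(1) shows that $A\setminus\bigcup Z$ is empty. So $s\mapsto T_s$ is tight, and induces a surjection $\lambda:C^*_{\rm tight}(\mathcal S_X)\to\mathcal M_X$.

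If $A$ is empty, then $\{0\}$ is a cover, and so $\prod_{e\in M}\pi_t(e)\prod_{f\in N}(1-\pi_t(f))=0$. This is the condition for $B\mapsto\pi_t(\mathrm{Id}_B)$ to extend from the basic sets to a Boolean homomorphism on $\mathcal U_X$. Definition 4.1 now provides the surjection $q$, and $\lambda q(b)=b(1)$.

By (1) we have $q(v_O)=q(p_O)$. Together with Lemma 4.3 this gives
$$I\subset\ker q\subset\ker\lambda q\subset I.$$
Hence $\ker q=I$ and $\lambda$ is injective. ∎

From now on we identify $C^*_{\rm tight}(\mathcal S_X)$ with $\mathcal M_X$. The next lemma is a uniqueness theorem of Cuntz–Krieger type.

**Lemma 4.5.** *Every nonzero ideal $L$ of $\mathcal M_X$ contains $1_A$ for some nonempty $A\in\mathcal U_X$.*

*Proof.* Take a nonzero positive $b\in L$. By Lemma 4.3, after scaling we have $\langle b\delta_x,\delta_x\rangle=1$ for some $x$ which is aperiodic or lies in $P$. If $x\in P$, then $1_{\{x\}}=1_{\{x\}}b1_{\{x\}}\in L$.

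Suppose $x$ is aperiodic. Choose a finite sum $Q=\sum_gT_{s_g}f_g$, with $f_g$ simple and $\|b-Q\|<1/2$. For $g\neq1$, the map $s_g$ is continuous with closed domain, and it does not fix $x$ by Lemma 3.2. So there is a constructible set $A\ni x$ on which $f_1$ is constant, and such that $1_AT_{s_g}1_A=0$ for every $g\neq1$ in the sum.

Then $1_AQ1_A=f_1(x)1_A$ and $|f_1(x)-1|<1/2$. Hence $\|1_Ab1_A-1_A\|<1$, and $1_A\in L$. ∎

**Theorem 4.6.** *Let $X$ be a one-sided subshift over an arbitrary alphabet. There is an exact sequence*
$$0\longrightarrow\bigoplus_{O\subset P}C_0(\mathbb R)\otimes\mathcal K(\ell^2(O))\longrightarrow\mathcal O_X\xrightarrow{\ q\ }C^*_{\rm tight}(\mathcal S_X)\longrightarrow0,$$
*where $O$ runs over the orbits of the atomic cycles. The following are equivalent.*

1. *$X$ has no atomic cycle.*
2. *$q$ is an isomorphism.*
3. *$\mathcal O_X$ and $C^*_{\rm tight}(\mathcal S_X)$ are isomorphic.*
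4. *They are strongly Morita equivalent.*
5. *Their primitive ideal spaces are homeomorphic.*

*Proof.* Proposition 4.4 gives the sequence and (1)⇒(2). The implications (2)⇒(3)⇒(4)⇒(5) are standard.

If $p$ is a nonzero projection in a C\*-algebra, the primitive ideals not containing $p$ form a nonempty compact open set. By Lemma 4.5, every nonempty open subset of $\operatorname{Prim}\mathcal M_X$ therefore contains a nonempty compact open set. If $X$ has an atomic cycle, then $\operatorname{Prim}\mathcal O_X$ has an open subset homeomorphic to $\mathbb R$, which contains no such set. This proves (5)⇒(1). ∎

**Corollary 4.7.** *For every subshift, $q$ induces an isomorphism on $K_0$, and there is an exact sequence*
$$0\to\bigoplus_{O\subset P}\mathbb Z\to K_1(\mathcal O_X)\to K_1(C^*_{\rm tight}(\mathcal S_X))\to0.$$

*Proof.* Let $I_O=C_0(\mathbb T\setminus\{1\},\mathcal K(\ell^2(O)))$. By (6), the difference of the homomorphisms $\pi_O$ and $b\mapsto b_O(1)$ takes values in $I_O$. This pair is a quasi-homomorphism, so it induces a map $K_1(\mathcal O_X)\to K_1(I_O)=\mathbb Z$. On $K_1(I)=\bigoplus_O\mathbb Z$ it gives the coordinate projection.

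Hence $K_1(I)\to K_1(\mathcal O_X)$ is injective. Since $K_0(I)=0$, the six-term sequence gives the result. ∎

**Example 4.8.** The sequence in Theorem 4.6 need not split. We use a winding number argument in the spirit of [EL89].

Let $O_n$ be the cycle of $(0^{n-1}1)^\infty$, and let $X$ be the closure of $\bigcup_nO_n$. Each $O_n$ is a whole orbit and consists of isolated points. For $V=S_0+S_1$ we have $V_{O_n}(z)=zU_n$, where $U_n$ is a cyclic permutation matrix.

Suppose that a \*-homomorphism $\psi$ is a right inverse of $q$, and put $b=\psi q(V)$. Since $b-V\in I$, there is $n$ with $\|b_{O_n}(z)-zU_n\|<1$ for all $z$. So $\det b_{O_n}(z)$ has winding number $n$.

On the other hand, the projection $\psi(1_{O_n})_{O_n}(z)$ is the identity at $z=1$, and hence for all $z$. So $c\mapsto\psi(c)_{O_n}(z)$ factors through an automorphism of the direct summand $1_{O_n}\mathcal M_X=M_n(\mathbb C)$. Thus $\det b_{O_n}(z)=\det U_n$ is constant, a contradiction.

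The quotient in Theorem 4.6 can be recognized from the abstract C\*-algebra $\mathcal O_X$.

**Theorem 4.9.** *For every subshift, $I$ is maximal among the projectionless ideals of $\mathcal O_X$. If the alphabet is countable, then $\mathcal O_X/L\cong C^*_{\rm tight}(\mathcal S_X)$ for every maximal projectionless ideal $L$. In that case the isomorphism class of $\mathcal O_X$ determines both $C^*_{\rm tight}(\mathcal S_X)$ and the number of atomic cycles.*

*Proof.* By Lemma 4.5, an ideal properly containing $I$ contains a nonzero $p_A$. This proves the first statement.

Now let $\mathfrak a\subset\mathbb N$, and let $L$ be any projectionless ideal. We construct an automorphism $\theta$ with $\theta(J)=J$ and $\theta(L)\subset I$. Each $L\cap J_O$ is a proper ideal of $J_O$, so its image under $\pi_O$ vanishes at some point $w_O=e^{it_O}$ with $|t_O|\leq\pi$.

Define $u:X\to\mathbb T$ as follows. Suppose the cycle of $O\subset P$ has length $n$ and largest letter $m$. If $m\leq n$, put $u=e^{it_O/n}$ on the cycle. If $m>n$, put $u=w_O$ at one point of the cycle which begins with $m$. Put $u=1$ everywhere else. The product of $u$ over the cycle of $O$ is then $w_O$.

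A point of $C(a)$ with $|u-1|>\varepsilon$ lies on an atomic cycle whose length and letters are at most $\max(a,\pi/\varepsilon)$. There are finitely many such points, so $u1_{C(a)}\in\mathcal D_X$. The elements $p_A$ and $(u1_{C(a)})S_a$ satisfy the relations of Definition 4.1. They define an automorphism $\theta$, whose inverse is obtained from $\bar u$.

This automorphism fixes $p_O$, and sends $v_O-w_Op_O$ to $w_O(v_O-p_O)$. Therefore $\theta(J)=J$, and $L'=\theta(L)$ satisfies $L'\cap J\subset I$.

Suppose $q(L')\neq0$. By Lemma 4.5 there are $b\in L'$ and $A\neq\emptyset$ with $b-p_A\in I$. If $x\in A\cap P$, then $p_{\{x\}}b$ lies in $L'\cap J$ but not in $I$. If $A\cap P=\emptyset$, then $p_AI=0$ and $p_A=p_Ab\in L'$. Both cases are impossible, so $L'\subset I$. If $L$ is maximal, then $L'=I$, which proves the second statement.

We have also shown that $J$ contains every projectionless ideal. Each $J_O$ is a sum of two projectionless ideals, so $J$ is the ideal generated by all of them. The atomic cycles correspond to the connected components of $\operatorname{Prim}J$. ∎

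### 4.3 Recovering $\mathcal O_X$ from $\mathcal S_X$

When the alphabet is finite, $C(X)\subset\mathcal D_X$ is a subalgebra of both $\mathcal O_X$ and $C^*_{\rm tight}(\mathcal S_X)$.

**Theorem 4.10.** *Let $X,Y$ be one-sided subshifts over finite alphabets, and let $h:X\to Y$ be a homeomorphism. The following are equivalent.*

1. *$h$ is a constructible orbit equivalence.*
2. *The map $f\mapsto f\circ h^{-1}$ on $C(X)$ extends to an isomorphism $C^*_{\rm tight}(\mathcal S_X)\to C^*_{\rm tight}(\mathcal S_Y)$.*
3. *It extends to an isomorphism $\mathcal O_X\to\mathcal O_Y$.*

*The isomorphisms can be chosen to carry $\mathcal D_X$ onto $\mathcal D_Y$.*

*Proof.* (1)⇒(2). The algebra $\mathcal M_X$ is generated by $\{T_s:s\in\mathcal B_X\}$. So the unitary $\delta_x\mapsto\delta_{h(x)}$ implements the required isomorphism, and carries $\mathcal D_X$ onto $\mathcal D_Y$.

(1)⇒(3). Represent $\mathcal O_X$ on $\ell^2(G_X)$ by
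$$p_A\delta_{(x,n,y)}=1_A(x)\delta_{(x,n,y)},\qquad S_a\delta_{(x,n,y)}=\delta_{(ax,n+1,y)},$$
where the last vector is $0$ if $ax\notin X$. Multiplication by $z^n$ implements the gauge action, so this representation is faithful. Represent $\mathcal O_Y$ in the same way.

Take $d,d'$ from Proposition 3.10, and let $W$ be the unitary $\delta_g\mapsto\delta_{\phi_d(g)}$. Then $Wp_AW^*=p_{h(A)}$. With $K$ as in (2), partition $C(a)$ into finitely many constructible sets $B$ on which the following two words are constant: the prefix $\alpha_B$ of $h(x)$ of length $K+d(x)$, and the prefix $\beta_B$ of $h(\sigma x)$ of length $K$.

The operator $S_a$ is left multiplication by the elements $e_x$ with $x\in C(a)$. So $WS_aW^*$ is left multiplication by the elements $(h(x),d(x),h(\sigma x))$, which means that
$$WS_aW^*=\sum_Bp_{h(B)}S_{\alpha_B}S_{\beta_B}^*\in\mathcal O_Y.$$
The same argument with $d'$ gives $W^*\mathcal O_YW\subset\mathcal O_X$.

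(2)⇒(1) and (3)⇒(1). In either case there is a \*-homomorphism $\Psi:\mathcal O_X\to\mathcal M_Y$ with $\Psi(f)=f\circ h^{-1}$ on $C(X)$. Fix a letter $a$, and put
$$V=\Psi(S_a^*),\qquad\tau=h\sigma h^{-1},\qquad Z=h(C(a)).$$
Then $V^*V=1_Z$, and $fV=V(f\circ\tau)$ for $f\in C(Y)$. So for $y\in Z$, the vector $V\delta_y$ is a unimodular multiple of $\delta_{\tau y}$.

Choose a finite sum $Q=\sum_gT_{s_g}f_g$ with $\|V-Q\|<1/2$, where $f_g$ is simple and vanishes off the domain of $s_g$. By Lemma 3.2, the set $N$ of points where two of these maps $s_g$ agree is finite. Consider the constructible sets
$$A_g=\{y\in Z:|f_g(y)|>1/2\}\setminus\{\text{atoms in }N\}.$$
Comparing coefficients of $V\delta_y$ and $Q\delta_y$ shows that the $A_g$ cover $Z\setminus N$, and that $\tau=s_g$ on $A_g\setminus N$.

A point of $A_g\cap N$ is not an atom, so every cylinder around it meets $A_g$ in an infinite set. By continuity, $\tau=s_g$ on all of $A_g$.

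The remainder $Z\setminus\bigcup_gA_g$ is finite and constructible, so it consists of atoms. At each such atom $y$ we have $\langle Q\delta_y,\delta_{\tau y}\rangle\neq0$, and hence $\tau y=s_g(y)$ for some $g$. Thus $hs_a^*h^{-1}=\tau|_Z$ lies in $\mathcal B_Y$. Symmetry and Lemma 3.5(1) finish the proof. ∎

**Corollary 4.11.** *Let $X,Y$ be one-sided subshifts over finite alphabets. If $\mathcal S_X\cong\mathcal S_Y$, or more generally if $X$ and $Y$ are continuously orbit equivalent, then there is an isomorphism $\mathcal O_X\to\mathcal O_Y$ carrying $\mathcal D_X$ onto $\mathcal D_Y$ and $C(X)$ onto $C(Y)$.*

*Proof.* Combine Lemma 3.6, Lemma 3.5(2) and Theorem 4.10. ∎

**Example 4.12.** The tight algebra alone does not determine $\mathcal O_X$. Let $Z\subset\{0,1\}^{\mathbb N}$ consist of the sequences containing at most one $1$, and let $x=10\,100\,1000\cdots$. Consider the subshifts
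$$X=Z\cup2Z\cup\{\sigma^nx:n\geq0\},\qquad Y=Z\cup2Z\cup\{x_nx_{n-1}\cdots x_13^\infty:n\geq0\}.$$
In both, $Z\cup2Z=C(2,\epsilon)\cup C(2)$ is a constructible orbit. It gives the same direct summand of $\mathcal M_X$ and $\mathcal M_Y$.

On the remaining orbits, the bijection $\sigma^nx\mapsto x_n\cdots x_13^\infty$ conjugates $T_0,T_1$ to $T_0^*,T_1^*$. On these orbits $T_2=0$, and in $Y$ we have $T_3=1-T_0T_0^*-T_1T_1^*$ there. Hence $\mathcal M_X\cong\mathcal M_Y$.

However, $X$ has exactly one atomic cycle, namely $\{0^\infty\}=C(1,\epsilon)\cap C(2,\epsilon)$, while $Y$ also has $\{3^\infty\}$. By Theorem 4.9, $\mathcal O_X\not\cong\mathcal O_Y$.

**Example 4.13.** Over an infinite alphabet, $\mathcal S_X$ does not determine $\mathcal O_X$. Let
$$X=\{n(n+1)(n+2)\cdots:n\geq0\},\qquad Y=\{n(n-1)\cdots1\,0^\infty:n\geq0\}.$$
Both inverse semigroups consist of the identity and all partial bijections of a countably infinite set with at most one point in their domain. Only $Y$ has an atomic cycle, so $\mathcal O_X\not\cong\mathcal O_Y$.

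## 5 Flow equivalence

We finish by refining Proposition 3.10 for a continuous orbit equivalence $h:X\to Y$ between subshifts over finite alphabets.

**Lemma 5.1.** *If $d$ is a continuous lag for $h$, then*
$$N_d=\{x:d^{(n)}(x)\leq0\text{ for all }n\geq0\}$$
*is a finite set of isolated points.*

*Proof.* Fix $K$ as in (2). Choose $R\geq K+\max d$ so large that the first $R$ letters of $h(x)$ determine $x_1$, $d(x)$ and the first $K$ letters of $h(\sigma x)$. Suppose that $h(x)$ and $h(x')$ share their first $R'\geq R$ letters. Then $x_1=x_1'$, and by (2) the points $h(\sigma x)$ and $h(\sigma x')$ share their first $R'-d(x)$ letters.

If $x\in N_d$, this step can be repeated indefinitely starting from $R'=R$, and it gives $x=x'$. So $h(x)$ is the only point in its cylinder of length $R$. There are finitely many such cylinders. ∎

**Proposition 5.2.** *There is a continuous lag $d$ for $h$ such that $d^{(p)}(x)=\mathrm{lp}(h(x))$ for every periodic point $x$ of least period $p$. For any such lag, $d^{(n)}\to+\infty$ uniformly.*

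*Proof.* Start with continuous lags $d,d'$ for $h,h^{-1}$. By Lemmas 3.9 and 5.1, $E(d,d')\cup N_d$ is a finite set of isolated points.

Let $x$ lie on a cycle of length $p$ which misses this set. Then $\phi_{d'}\phi_d$ fixes the generator $(x,p,x)=e_xe_{\sigma x}\cdots e_{\sigma^{p-1}x}$ of the isotropy group. So $d^{(p)}(x)=\pm\mathrm{lp}(h(x))$. If the sign were negative, $d^{(n)}(x)$ would attain a maximum at some $n$, and then $\sigma^nx\in N_d$. Hence (3) holds on this cycle.

Each of the finitely many remaining cycles contains an isolated point. Changing $d$ at that point, as in Proposition 3.10, gives a continuous lag which satisfies (3) on every cycle.

Now let $d$ be any such lag, and suppose $x\in N_d$. Every tail of the integer sequence $d^{(n)}(x)$ attains its maximum, so $\sigma^nx\in N_d$ for infinitely many $n$. Since $N_d$ is finite, $x$ is eventually periodic. Then (3) gives $d^{(n)}(x)\to+\infty$, a contradiction.

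So $N_d$ is empty. By compactness, there is $M$ such that each $x$ has $d^{(n)}(x)\geq1$ for some $n\leq M$. Splitting a sum into such blocks gives $d^{(n)}\geq\lfloor n/M\rfloor-M\max|d|$. ∎

Let $\Lambda_X$ be the two-sided subshift consisting of the sequences $\mathbf x$ whose tails $\mathbf x^i=\mathbf x_{i+1}\mathbf x_{i+2}\cdots$ all lie in $X$. Its *suspension* is the quotient of $\Lambda_X\times\mathbb R$ by $(\sigma\mathbf x,t)\sim(\mathbf x,t+1)$. A *flow equivalence* is a homeomorphism of suspensions which maps flow lines onto flow lines and preserves their orientation.

**Theorem 5.3.** *If $X$ and $Y$ are continuously orbit equivalent one-sided subshifts over finite alphabets, then $\Lambda_X$ and $\Lambda_Y$ are flow equivalent.*

*Proof.* Proposition 5.2 supplies what is needed for the construction in [CEOR, Proposition 3.2]. We go through that construction, because it is stated there for surjective shifts and with a condition at all eventually periodic points.

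Take $d$ as in Proposition 5.2 and $K$ as in (2). By uniform divergence, $\min_{j\geq0}d^{(j)}$ is continuous. Add an integer constant to it to obtain a function $b\geq K$. Then $c=d-b+b\circ\sigma$ is nonnegative, and $c^{(j)}\to\infty$ uniformly. By (2), the continuous map $\varphi(x)=\sigma^{b(x)}h(x)$ satisfies
$$\varphi(\sigma x)=\sigma^{c(x)}\varphi(x).$$

For $\mathbf x\in\Lambda_X$, define $m_{\mathbf x}:\mathbb Z\to\mathbb Z$ by $m_{\mathbf x}(0)=0$ and $m_{\mathbf x}(i+1)-m_{\mathbf x}(i)=c(\mathbf x^i)$. This function is nondecreasing and tends to $\pm\infty$ as $i\to\pm\infty$. So there is a unique continuous map $H:\Lambda_X\to\Lambda_Y$ such that
$$(H\mathbf x)^{m_{\mathbf x}(i)}=\varphi(\mathbf x^i)\qquad(i\in\mathbb Z).$$
It satisfies $H(\sigma^i\mathbf x)=\sigma^{m_{\mathbf x}(i)}H\mathbf x$. If $\mathbf x$ has least period $p$, then (3) shows that $H\mathbf x$ has least period $m_{\mathbf x}(p)$. Construct $\varphi'$ and $H'$ from $h^{-1}$ in the same way.

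We claim that $\mathbf u=H'H\mathbf x$ is a shift of $\mathbf x$. We have $\varphi'\varphi(x)=\sigma^{e(x)}x$ for a bounded function $e\geq0$. So $\mathbf u^{j_i}=\mathbf x^{k_i}$ for some sequences $j_i,k_i\to-\infty$. If $\mathbf x$ is periodic, the claim follows at once. Otherwise, fix $i_0$ such that the tail $\mathbf x^{k_{i_0}}$ is not periodic. This tail occurs at only one position of $\mathbf x$. Hence $k_i-j_i=k_{i_0}-j_{i_0}$ whenever $j_i\leq j_{i_0}$, which proves the claim.

The same holds for $HH'$. So $H$ induces a bijection between shift orbits, under which periodic orbits correspond.

Extend $m_{\mathbf x}$ to $\mathbb R$ by linear interpolation. Choose $M$ with $c^{(M)}\geq1$, and put
$$r_{\mathbf x}(t)=\frac1M\int_t^{t+M}m_{\mathbf x}(s)\,ds.$$
This is an increasing homeomorphism of $\mathbb R$, it depends continuously on $(\mathbf x,t)$, and
$$r_{\mathbf x}(t+i)=r_{\sigma^i\mathbf x}(t)+m_{\mathbf x}(i).$$
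Therefore $[\mathbf x,t]\mapsto[H\mathbf x,r_{\mathbf x}(t)]$ is a well-defined continuous map of suspensions. It is bijective on the set of flow lines. It is also an orientation-preserving bijection on each flow line; for closed lines this follows from the statement about least periods. Since the suspensions are compact Hausdorff spaces, it is a flow equivalence. ∎
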